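\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\U}{\mathbb{U}}
\newcommand{\cO}{\mathcal{O}}

\begin{document}

\title[Relations between roots of unity]{Coefficients of linear relations between roots of unity}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $F(r)$ be the largest coefficient in a primitive linear relation between $r+1$ roots of unity. We prove that $\log F(r)\sim\frac12r\log\log r$. The same formula holds for the largest multiplicity in a minimal vanishing sum with $r$ distinct roots.
\end{abstract}

\subjclass[2010]{11R18, 11C08, 11H06}

\keywords{roots of unity, primitive relation, minimal vanishing sum, cyclotomic integers, reduced residues}

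\maketitle

\section{Introduction and earlier results}

Let $x_0,x_1,\ldots,x_r$ be distinct roots of unity which are linearly dependent over $\Q$, while no proper subset of them is. Then
$$\lambda_0x_0+\lambda_1x_1+\ldots+\lambda_rx_r=0$$
for integers $\lambda_i$ with no common factor, which are unique up to a common sign. This is a \emph{primitive relation} of \emph{rank} $r$ and \emph{height} $\max_i|\lambda_i|$. A vanishing sum of roots of unity, with repetitions allowed, is \emph{minimal} if no proper nonempty subsum vanishes. Its height is the largest multiplicity of a root. Put
\begin{align*}
F(r) & = \text{the largest height of a primitive relation of rank } r, \\
F^+(r) & = \text{the largest height of a minimal sum with } r \text{ distinct roots},
\end{align*}
with the value $0$ if there is no such relation or sum. The problem of how large the coefficients of such relations can be goes back to the survey of H.~W.~Lenstra \cite{Lenstra}.

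H.~B.~Mann \cite{Mann} showed that up to rotation there are finitely many primitive relations of each rank. Short relations were classified by Mann, by J.~H.~Conway and A.~J.~Jones \cite{CJ} and by B.~Poonen and M.~Rubinstein \cite{PR}. L.~Christie, K.~Dykema and I.~Klep \cite{CDK} found all types of minimal sums with at most $16$ terms. They all have height $1$.

In a suitable basis of a cyclotomic field all roots of unity have coordinates $0$ and $\pm1$, so Hadamard's inequality gives $F(r)\le r^{r/2}$.

Lower bounds come from examples. The cyclotomic polynomial $\Phi_n$ gives a primitive relation of rank at most $\varphi(n)$. By results of P.~T.~Bateman \cite{Bateman} and R.~C.~Vaughan \cite{Vaughan}, its height has maximal order $\exp(n^{(\log2+o(1))/\log\log n})$. J.~P.~Steinberger \cite{Steinberger} solved one of Lenstra's problems by showing that every positive integer is the height of a minimal sum of $n$th roots of unity for some $n=3pq$, where $p$ and $q$ are primes. We know of no earlier lower bound for $F(r)$ that grows faster than exponentially, and of no upper bound of the form $r^{o(r)}$.

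\section{Main results}

Our first theorem determines the growth of $F$.

\begin{theorem}\label{t: F}
There is a constant $C$ such that for all large $r$
$$\left(\frac{\log r}{(\log\log r)^C}\right)^{r/2}\le F(r)\le\left(\frac{C\log r}{\log\log r}\right)^{r/2}.$$
In particular, $\log F(r)=\frac12r\log\log r+O(r\log\log\log r)$.
\end{theorem}

So $F$ is not bounded by any exponential function. The upper bound also shows that the order of the error term cannot be lowered. We do not determine the constant in the second term of the expansion.

\begin{theorem}\label{t: min}
For minimal vanishing sums,
$$\log F^+(r)=\tfrac12r\log\log r+O(r\log\log\log r).$$
\end{theorem}

The upper bounds follow from a statement about arbitrary cyclotomic integers. For such a number $\alpha$ let $\|\alpha\|^2$ be the mean of $|\alpha'|^2$ over the conjugates $\alpha'$ of $\alpha$. This is a positive definite quadratic form for which roots of unity are unit vectors.

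\begin{theorem}\label{t: lattice}
There is a constant $c>0$ such that any $r\ge3$ cyclotomic integers which are linearly independent over $\Q$ have Gram determinant at least $(c\log\log r/\log r)^r$.
\end{theorem}

This bound does not depend on the field. By Lemma \ref{l: O}(ii) below it is attained, apart from the value of $c$, by an integral basis of the $n$th cyclotomic field, where $n$ is the product of all primes up to a given bound.

The lower bound in Theorem \ref{t: F} is proved in three steps. By estimating a product of factors $|1-z^j|$ on the unit circle, we show that replacing a few elements of a power basis by other roots of unity can produce a sublattice of almost the largest possible index. Next we connect many copies of this configuration at a negligible cost, so that the indices multiply. Finally we convert their product into a single coefficient.

\section{Preliminaries}

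All implied constants are absolute. A \emph{lattice} is a free abelian group of finite rank with a positive definite quadratic form. We write $G(X)$ for the Gram determinant of a family $X$ of vectors, and $\det V$ for the Gram determinant of a basis of a lattice $V$, with $\det0=1$. A sublattice is \emph{saturated} if the quotient has no torsion. The next three facts are standard.

\begin{lemma}\label{l: det}
Let $V$ and $V'$ be lattices.
\begin{itemize}
\item[(i)] For $U,U'\subset V$ we have $\det(U+U')\det(U\cap U')\le\det U\det U'$.
\item[(ii)] If $\pi:V\to V'$ is a surjective homomorphism which does not increase lengths, then $\det V\ge\det(\ker\pi)\det V'$.
\item[(iii)] If the image of a homomorphism $f=(f_1,\ldots,f_k):V\to\Z^k$ has finite index $I$, then $I^2\det(\ker f)=G(f_1,\ldots,f_k)\det V$. Here the forms $f_i$ are regarded as vectors in the real span of $V$.
\end{itemize}
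\end{lemma}

Let $\U_n$ be the group of $n$th roots of unity and let $\cO_n$ be the lattice it generates, with the form $\|\cdot\|^2$. Put
$$\Delta_n=\prod_{p\mid n}\left(1-\frac1p\right)p^{1/(p-1)}.$$
Each factor is at least $1$. By Mertens' theorems the product of these factors over all $p\le z$ has order $z/\log z$.

\begin{lemma}\label{l: O}
The lattices $\cO_n$ have the following properties.
\begin{itemize}
\item[(i)] $\cO_n$ is isometric to $\Z^N\otimes\bigotimes_{p\mid n}\cO_p$ for some $N$, and $N=1$ if $n$ is square free.
\item[(ii)] $\det\cO_n=\Delta_n^{-\varphi(n)}$.
\item[(iii)] For a prime $p$ and a lattice $L$, the lattice $\cO_p\otimes L$ is the quotient of $L^p$ by the diagonal, with the form $\frac1{p-1}\sum_{i<j}\|\alpha_i-\alpha_j\|^2$.
\item[(iv)] The mean square distance of the elements of $\U_n$ from a subspace of codimension $k$ in the real span of $\cO_n$ equals $k/\varphi(n)$.
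\end{itemize}
\end{lemma}

\begin{proof}
Two roots of unity whose ratio has order $d$ have inner product $\mu(d)/\varphi(d)$. This gives (iii), which is an identity of Cassels \cite{Cassels}, and together with the Chinese remainder theorem it gives (i). It also gives $\det\cO_p=p^{p-2}/(p-1)^{p-1}$, whence (ii). By the Parseval identity $\frac1n\sum_{x\in\U_n}\langle x,v\rangle^2=\|v\|^2/\varphi(n)$. Summing over an orthonormal basis of the orthogonal complement we get (iv).
\end{proof}

We need two results on reduced residues. The first is the case $k=2,6$ of the main theorem of Montgomery and Vaughan \cite{MV}. The second is a weak form of Iwaniec's bound \cite{Iwaniec} for the Jacobsthal function.

\begin{proposition}\label{p: MV}
Let $m,h\ge1$ be integers and $\rho=\varphi(m)/m$. Let $D_h(x)+h\rho$ be the number of integers in $(x-h,x]$ coprime to $m$. Then for $k=2,6$
$$\frac1m\sum_{x=1}^mD_h(x)^k\ll(h\rho)^{k/2}+h\rho.$$
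\end{proposition}

\begin{proposition}\label{p: Jac}
There is a constant $C_0$ such that for every integer $I\ge1$, any run of at least $C_0(\log2I)^3$ consecutive integers contains one coprime to $I$.
\end{proposition}

\section{Upper bound: lattices of cyclotomic integers}

Fix an integer $z\ge e^{16}$. Call a lattice \emph{good} if for every $r\ge1$ each of its sublattices of rank $r$ has determinant at least $r^{-r/z}$. The lattice $\Z^N$ is good, as its Gram determinants are integers. We first show that large primes cause no loss.

\begin{lemma}\label{l: large}
If $L$ is good and $p\ge e^9z$ is a prime, then $\cO_p\otimes L$ is good.
\end{lemma}

\begin{proof}
For any integer $n\ge2$ let $L_n$ be the quotient of $L^n$ by the diagonal, with the form $Q_n=\frac1{n-1}\sum_{i<j}\|\alpha_i-\alpha_j\|^2$. For $V\subset L_n$ of rank $r\ge1$ put
$$\Theta(V)=-\frac{\log\det V}r-\frac{\log r}z,$$
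and let $e_n=\max\{0,\sup_V\Theta(V)\}$. Since $L_2$ is isometric to $L$, we have $e_2=0$. By Lemma \ref{l: O}(iii) we must show that $e_p=0$.

Let $n\ge3$. Let $\pi_j:L_n\to L_{n-1}$ forget the $j$th coordinate, and let $\ell_j$ be $\alpha_j$ minus the mean of the other coordinates. Then $\ell_j$ maps $\ker\pi_j$ isometrically onto $L$. With $\gamma=n(n-2)/(n-1)^2$ we have
\begin{equation}\label{e: split}
Q_n=\gamma\,Q_{n-1}\circ\pi_j+\|\ell_j\|^2,\qquad\frac1n\sum_{j=1}^n\|\ell_j\|^2=\frac{Q_n}{n-1}.
\end{equation}
Take $V\subset L_n$ of rank $r$, and let $\delta_jr$ be the rank of $V\cap\ker\pi_j$. Put $E=e_{n-1}-\log\gamma\ge0$ and $H(\delta)=-\delta\log\delta-(1-\delta)\log(1-\delta)$. For $a,b>0$ let $d_j$ be the determinant of $V$ for the form $a\gamma\,Q_{n-1}\circ\pi_j+b\|\ell_j\|^2$. We apply Lemma \ref{l: det}(ii) to $\pi_j$, using the goodness of $L$ for the kernel and the definition of $e_{n-1}$ for the image. This yields
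$$-\frac{\log d_j}r-\frac{\log r}z\le(1-\delta_j)(E-\log a)-\delta_j\log b-\frac{H(\delta_j)}z.$$
For $a=b=1$ it follows that
\begin{equation}\label{e: one}
\Theta(V)\le(1-\delta_j)E-H(\delta_j)/z\qquad\text{for every }j.
\end{equation}
If $(n-2)a+b=n-1$, then by \eqref{e: split} the mean of our $n$ forms is $Q_n$. In that case the concavity of $\log\det$ gives
\begin{equation}\label{e: mean}
\Theta(V)\le\frac1n\sum_{j=1}^n\big((1-\delta_j)(E-\log a)-\delta_j\log b\big).
\end{equation}

First use \eqref{e: mean} with $a=be^E$. Then $b\le1$ and $\Theta(V)\le-\log b$, so
$$n\exp(e_n)\le\frac nb=(n-1)\exp(e_{n-1})+1+\frac1{n-1}.$$
By induction $n\exp(e_n)\le n+\log n$. In particular $e_z\le(\log z)/z$.

Now let $n>z$.

\medskip\noindent\emph{Case 1.} $\delta_j\ge\frac1{4n}$ for some $j$. By concavity,
$$H(\delta_j)\ge(1-\delta_j)H\left(\frac1{4n}\right)\ge(1-\delta_j)\frac{\log z}{4n}.$$
So \eqref{e: one} gives $\Theta(V)\le\max\{0,E-\frac{\log z}{4nz}\}$.

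\medskip\noindent\emph{Case 2.} $\delta_j<\frac1{4n}$ for all $j$. Take $b=\frac12$ and $a=\frac{2n-3}{2n-4}$ in \eqref{e: mean}. Since $\log a\ge\frac1{2n-3}$, we have $(1-\delta_j)\log a\ge\frac1{2n}$. Hence
$$\Theta(V)\le E-\frac{2-\log2}{4n}\le E-\frac{\log z}{4nz}.$$

\medskip
Note that $-\log\gamma\le\frac1{n(n-2)}\le\frac2{nz}\le\frac{\log z}{8nz}$. The two cases therefore give
$$e_n\le\max\left\{0,\;e_{n-1}-\frac{\log z}{8nz}\right\}\qquad(n>z).$$
Thus $e_p=0$ as soon as $\sum_{z<n\le p}1/n\ge8$, which holds for $p\ge e^9z$.
\end{proof}

For the small primes we use Stuhler's canonical sublattice \cite{Stuhler}. The idea of combining it with an irreducible group of isometries is due to Bost; see \cite{GR}.

\begin{lemma}\label{l: small}
Let $L$ be good and let $k$ be square free. Then every $V\subset\cO_k\otimes L$ of rank $r\ge1$ satisfies $(\det V)^{1/r}\ge\Delta_k^{-1}(kr)^{-1/z}$.
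\end{lemma}

\begin{proof}
We have $V\subset\cO_k\otimes W$ for some $W\subset L$ of rank at most $kr$. Consider the nonzero sublattices $U\subset\cO_k\otimes W$ which minimize $(\det U)^{1/\operatorname{rank}U}$. By Lemma \ref{l: det}(i) the sum of two of them is again one. So there is a largest one, $U_0$, which is saturated and invariant under all isometries.

The symmetric group of $\U_p$ acts on $\cO_p$ by isometries, and this representation is absolutely irreducible. The same then holds for the product of these groups acting on $\cO_k=\bigotimes_{p\mid k}\cO_p$. Consequently $U_0=\cO_k\otimes W_0$ for some $W_0\subset W$, of rank $w$ say, and
$$(\det V)^{1/r}\ge\Delta_k^{-1}(\det W_0)^{1/w}\ge\Delta_k^{-1}w^{-1/z}\ge\Delta_k^{-1}(kr)^{-1/z}.\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{t: lattice}]
The given numbers generate a lattice $V\subset\cO_n$ for some $n$. Let $z=\lceil e^{16}+\log r\rceil$ and let $k$ be the product of the primes $p\mid n$ with $p<e^9z$. By Lemmas \ref{l: O}(i) and \ref{l: large}, $\cO_n=\cO_k\otimes L$ with $L$ good. We have $\log(kr)\ll z$ and $\Delta_k\ll z/\log z$, so Lemma \ref{l: small} gives the result.
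\end{proof}

\begin{proof}[Proof of the upper bound in Theorem \ref{t: F}]
Let $V$ be generated by the roots $x_0,\ldots,x_r$ of a primitive relation. The roots other than $x_i$ generate a sublattice of index $|\lambda_i|$, whose determinant is at most $1$ by Hadamard's inequality. So $\lambda_i^2\det V\le1$, and we apply Theorem \ref{t: lattice}.
\end{proof}

\section{Lower bound: a product on the unit circle}

For $i\ge0$ let $P_i$ be the $(i+2)^2$th prime, so that $P_0=7$ and $(i+2)^2\le P_i\ll(i+1)^3$. These primes are kept for the next section. Let $y$ be large, and let $m$ be the product of all other primes in $[5,y]$. Put
$$\zeta=e^{2\pi i/m},\quad\varphi=\varphi(m),\quad\rho=\varphi/m,\quad\eta=(\log y)^{-5},\quad t=\lceil\eta\varphi\rceil.$$
Then $5\mid m$ and $m\le4^y$. Since $\sum(\log P_i)/P_i$ converges, $\rho\asymp1/\log y$ and $\Delta_m\asymp y/\log y$.

The next lemma says that the primitive $m$th roots of unity become well spread once $t$ suitable ones are removed.

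\begin{lemma}\label{l: product}
There is a set $S$ of $n=\varphi-t$ reduced residues modulo $m$ with
$$\log\prod_{a,b\in S;\;a\ne b}|1-\zeta^{a-b}|\ge n\log m-O(\varphi\log\log y).$$
\end{lemma}

\begin{proof}
In this proof $\|\cdot\|_k$ is the $L^k$ norm for the uniform probability measure on $\Z/m\Z$. Let $D_h$ be as in Proposition \ref{p: MV}, with $D_0=0$, and let $M_h=\max_{0\le j\le h}|D_j|$. For $h_0=\lceil1/\rho\rceil$ we have $M_{h_0}\le|D_{h_0}|+2$. Moreover
$$M_{2h}(x)\le|D_h(x)|+\max\{M_h(x),M_h(x-h)\},$$
so $\|M_{2h}\|_6\le\|D_h\|_6+2^{1/6}\|M_h\|_6$. Iterating this with Proposition \ref{p: MV} we get
\begin{equation}\label{e: max}
\|M_h\|_6\ll(h\rho)^{1/2}\qquad(h\rho\ge1).
\end{equation}

We select $S$ by Lindley's recursion for the length of a queue. Let $u$ be the indicator function of the integers coprime to $m$. Put $\sigma=n/m$ and $v(x)=\lfloor\sigma x\rfloor-\lfloor\sigma(x-1)\rfloor$, and define
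$$\Sigma_j(x)=\sum_{x-j<a\le x}(v(a)-u(a)),\qquad R(x)=\max_{j\ge0}\Sigma_j(x).$$
We have $\eta\rho\le\rho-\sigma\le2\eta\rho$ and
\begin{equation}\label{e: drift}
|\Sigma_j+D_j+(\rho-\sigma)j|\le1.
\end{equation}
The function $R$ is finite, has period $m$, and satisfies
$$R(x)=\max\{0,R(x-1)+v(x)-u(x)\}.$$
Therefore
$$s(x):=v(x)-R(x)+R(x-1)=\min\{u(x),R(x-1)+v(x)\}$$
is the indicator function of a set $S$ of exactly $n$ reduced residues. Also $s(x)-\sigma=E(x)-E(x-1)$, where $E(x)=\lfloor\sigma x\rfloor-\sigma x-R(x)$.

Let $W_h=\|E(\cdot)-E(\cdot-h)\|_2^2$ and $h_1=\lceil\eta^{-2}/\rho\rceil$. We claim that
\begin{equation}\label{e: W}
W_h\ll\eta^{-2}\quad\text{for all }h,\qquad W_h\ll h\rho\quad\text{for }1\le h\le h_1.
\end{equation}
By \eqref{e: drift},
$$0\le R\le1+M_{h_1}+\sum_{i\ge0}\max\{0,M_{2^{i+1}h_1}-2^i/\eta\}.$$
Since $M-\lambda\le M^3/\lambda^2$ for $M\ge0$ and $\lambda>0$, the bound \eqref{e: max} shows that the $i$th term of the sum has $L^2$ norm $O(2^{-i/2}/\eta)$. So $\|R\|_2\ll1/\eta$, which gives the first claim. For $h\rho\le1$ note that $W_h$ is the variance of the number of elements of $S$ in an interval of length $h$. As $s\le u$, it is at most $\|D_h+h\rho\|_2^2\ll h\rho$. For $1/\rho\le h\le h_1$ we use the identity
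$$R(x)=\max\Big\{\max_{j\le h}\Sigma_j(x),\;\Sigma_h(x)+R(x-h)\Big\}.$$
It implies that $|R(x)-R(x-h)|\le\max_{j\le h}|\Sigma_j(x)|\le M_h(x)+2\eta\rho h+1$. Now \eqref{e: max} and $\eta^2\rho h\le2$ complete the proof of \eqref{e: W}.

Define $\kappa$ on $\Z/m\Z$ by $\kappa(0)=\log m$ and $\kappa(j)=-\log|1-\zeta^j|$ otherwise. Its values sum to $0$. So the logarithm of our product equals $n\log m-\mathcal E$, where
$$\mathcal E=\sum_{a,b\bmod m}(s(a)-\sigma)(s(b)-\sigma)\kappa(a-b).$$
Let $w(j)=\kappa(j+1)-2\kappa(j)+\kappa(j-1)$. Summing by parts in $a$ and $b$ and using $\sum_jw(j)=0$, we find
$$\mathcal E=-\sum_{a,b\bmod m}E(a)E(b)w(a-b)=m\sum_{0<h<m/2}w(h)W_h.$$
Here $|w(h)|\ll h^{-2}$. For $h\ge2$ this follows by differentiating $\log\sin(\pi x/m)$ twice, and for $h=1$ it holds because $\kappa(0)$, $\kappa(1)$, $\kappa(2)$ all equal $\log m+O(1)$. By \eqref{e: W} we conclude that
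$$|\mathcal E|\ll m\left(\rho\log h_1+\eta^{-2}/h_1\right)\ll\varphi\log\log y.\qedhere$$
\end{proof}

Split the power basis of $\cO_m$ into
$$X=\{1,\zeta,\ldots,\zeta^{\varphi-t-1}\},\qquad Z=\{\zeta^{\varphi-t},\ldots,\zeta^{\varphi-1}\}.$$

\begin{lemma}\label{l: block}
There is a linearly independent set $Y\subset\U_m$ of $t$ elements such that the integer matrix $T$ which expresses $Y$ in terms of $Z$, modulo the span of $X$, satisfies
$$\log|\det T|\ge\tfrac12\varphi\log y-O(\varphi\log\log y).$$
The entries of $T$ have absolute value at most $y^m$.
\end{lemma}

\begin{proof}
By the Cauchy--Binet formula, $\varphi^nG(X)$ is the sum of the products in Lemma \ref{l: product} over all sets of $n$ reduced residues. Hence $\log G(X)\ge-O(\varphi\log\log y)$. Choose the elements of $Y$ one at a time, each as far as possible from the span of $X$ and the previous ones. By Lemma \ref{l: O}(iv),
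$$G(X\cup Y)\ge G(X)\,t!/\varphi^t\ge G(X)e^{-\varphi}.$$
On the other hand $G(X\cup Y)=(\det T)^2\Delta_m^{-\varphi}$, which gives the first assertion. By Cramer's rule and Hadamard's inequality, the coordinates of a unit vector in a basis of $\cO_m$ consisting of unit vectors are at most $\Delta_m^{\varphi/2}\le y^m$ in absolute value.
\end{proof}

\section{Lower bound: networks}

In this section we turn systems of linear equations into relations. By the Chinese remainder theorem, roots of unity of square free order form an array in which every line sums to zero. This is the setting of \cite{Steinberger}. Linear systems were encoded in three-dimensional arrays by De Loera and Onn \cite{DO}. We need an encoding whose overhead is negligible, and for this we use many dimensions.

A \emph{network} consists of finitely many gates and wires. The gates are numbered by distinct nonnegative integers. A gate $g$ has a set $X_g\subset\U_m$ and at most three ports. A wire $e$ leads from a port of one gate to a port of another gate and has a label $x_e\in\U_m$. We require that the labels of the wires attached to any one port are distinct and linearly independent. A \emph{flow} assigns a rational value $c_e$ to each wire so that for every gate $g$
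$$\sum_{e\text{ enters }g}c_ex_e-\sum_{e\text{ leaves }g}c_ex_e\in\operatorname{span}_\Q X_g.$$
The \emph{length} $d(e)$ of a wire from $g$ to $g'$ is the least $d$ with $\lfloor g/2^d\rfloor=\lfloor g'/2^d\rfloor$.

\begin{lemma}\label{l: network}
Suppose that the flows of a network form a line, spanned by an integer vector $(c_e)$ whose entries have no common factor. Then there is a primitive relation between roots of unity of order coprime to $3$, which has height at least $\max_e|c_e|$ and at most
$$\sum_g|X_g|+O\Big(\sum_ed(e)^4\Big)$$
terms.
\end{lemma}

\begin{proof}
We draw the network in the cube of all finitely supported binary sequences $w=(w_0,w_1,\ldots)$. Write such a sequence as $(w_0w_1;a,b)$, where the integers $a$ and $b$ have binary digits $w_2,w_4,\ldots$ and $w_3,w_5,\ldots$ respectively, lowest first. Place the gate $g$ at $(00;8g,0)$ and its ports at the adjacent vertices $(00;a,0)$ with $a=8g+1$, $8g+2$, $8g+4$.

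Consider a wire of length $d$ from the port $a$ to the port $a'$. These numbers differ only in their lowest $d+3$ digits. Put $b=2^{d+3}+(a\bmod2^{d+3})$. The wire is drawn as a path from its first gate through
\begin{multline*}
(00;a,0),\quad(10;a,0),\quad(10;a,b),\quad(11;a,b),\\
(11;a',b),\quad(01;a',b),\quad(01;a',0),\quad(00;a',0)
\end{multline*}
to its second gate, with shortest paths in between. This is a simple path with $O(d)$ edges, each changing a coordinate $w_i$ with $i\ll d$. Each inner vertex determines one of the two ports. In particular, when $w_0w_1=11$, the number $b$ gives $d$ and the low digits of $a$, and the middle entry gives the high digits. So all wires passing through a vertex which is not a gate have a port in common, and their labels are independent. The same follows for the wires along an edge.

Let $\omega_i$ be a primitive $P_i$th root of unity and $\omega^w=\prod_i\omega_i^{w_i}$. If an edge $\epsilon$ changes the coordinate $w_i=0$ of $w$, call the roots $\omega^w\omega_i^j$ with $2\le j\le P_i-1$ its \emph{interior}. Different edges have disjoint interiors. Let $\mathcal X$ consist of
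\begin{itemize}
\item the roots $x\omega^w$, where a gate $g$ is placed at $w$ and $x\in X_g$,
\item the roots $x_e\nu$, where $\nu$ is in the interior of an edge of the wire $e$.
\end{itemize}
A wire of length $d$ contributes $O(d^4)$ elements to $\mathcal X$.

A rational combination of $\mathcal X$ has the form $\sum_\nu\alpha_\nu\nu$, where $\nu$ runs over the roots $\omega^w$ and the interiors, and $\alpha_\nu\in\Q(\zeta)$. The monomials $\prod_i\omega_i^{j_i}$ with $0\le j_i\le P_i-2$ are linearly independent over $\Q(\zeta)$. After eliminating the powers $\omega_i^{P_i-1}$ we see that the combination vanishes if and only if $\alpha_\nu$ has a constant value $\xi_\epsilon$ on the interior of each edge $\epsilon$, and
\begin{equation}\label{e: vertex}
\alpha_{\omega^w}=\sum_{\epsilon\ni w}\xi_\epsilon\qquad\text{for every vertex }w.
\end{equation}
Write $\xi_\epsilon=\sum_e\lambda_{e,\epsilon}x_e$, summing over the wires along $\epsilon$. The numbers $\lambda_{e,\epsilon}$ are coefficients of the combination. If $w$ is not a gate, then $\alpha_{\omega^w}=0$. By the independence of the labels, \eqref{e: vertex} at these vertices says that $\lambda_{e,\epsilon}$ changes sign from each edge of $e$ to the next. Equivalently, there are numbers $c'_e$ with $\lambda_{e,\epsilon}=(-1)^{\sum w_i}c'_e$, where $w$ is the vertex which $e$ reaches along $\epsilon$. At the gates, \eqref{e: vertex} can then be satisfied exactly when $(c'_e)$ is a flow.

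Thus the relations supported on $\mathcal X$ are mapped linearly onto the flows. They are spanned by primitive relations, so some primitive relation gives a nonzero flow. This flow is integral, hence a nonzero integer multiple of $(c_e)$. Up to sign, its values are coefficients of the relation.
\end{proof}

We shall use the following gates. Except in a block, each wire has its own port.

\begin{itemize}
\item A \emph{block} has $X_g=\zeta^aX$ for some $a$, one port with incoming wires labelled by $\zeta^aY$, and one with outgoing wires labelled by $\zeta^aZ$. It multiplies the vector of its inputs by $T$.
\item An \emph{adder} has $X_g=\emptyset$, two inputs and one output, all labelled $1$.
\item A gate with a single wire labelled $1$ leaves the value of this wire free if $X_g=\{1\}$, and forces it to be $0$ if $X_g=\emptyset$.
\item A \emph{$p$-gate}, for a prime $p\mid m$, has one input and one or two outputs. Their labels are distinct elements of a coset of $\U_p$, and $X_g$ is the rest of the coset. The only relation in the coset is that its sum is $0$, so each output equals minus the input.
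\end{itemize}

Three $5$-gates suffice to negate a value, or to duplicate it, while keeping its label. Using also at most one $p$-gate for each $p\mid m$, we can pass a value from any label to any other. Call this a \emph{converter}. It has $O(y)$ gates and wires, and each of its gates has $|X_g|\le y$. Finally, by duplicating, negating and adding we can evaluate a linear form in $s$ variables, whose integer coefficients have at most $b$ binary digits, with $O(sb)$ gates having $|X_g|\le3$.

\section{Lower bound: the construction}

A chain of blocks gives a matrix with a large determinant, but its entries may be much smaller. The next lemma will turn the determinant into the length of one vector. We use the standard length $|\cdot|$ for vectors and linear forms on $\Z^s$.

\begin{lemma}\label{l: cut}
Let $\Lambda\subset\Z^s$ be saturated, of rank at least $2$. There is an integer linear form $f$, not zero on $\Lambda$, such that $|f|\ll(s+\log\det\Lambda)^5$ and
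$$\det\Lambda\le\det(\Lambda\cap\ker f)\le|f|^2\det\Lambda.$$
\end{lemma}

\begin{proof}
For an integer form $f$ define $g(f)\ge0$ by $f(\Lambda)=g(f)\Z$, and let $|f|_\Lambda\le|f|$ be the length of its restriction to the span of $\Lambda$. By Lemma \ref{l: det}(iii) it is enough to find a small $f$ with $g(f)=1$ and $|f|_\Lambda\ge1$. Let $J=\lceil C_1(s+\log\det\Lambda)^4\rceil$ with a large constant $C_1$.

Suppose that $|f|\le4sJ$ and that $h$ is a coordinate form such that $f$ and $h$ are independent on $\Lambda$. We claim that any $J$ consecutive integers include a $j$ with
\begin{equation}\label{e: gcd}
g(f+jh)=g_0:=\gcd(g(f),g(h)).
\end{equation}
Let $I$ be the index of $(f,h)(\Lambda)$ in $\Z^2$. The kernel has determinant at least $1$, so $I^2\le(4sJ)^2\det\Lambda$ by Lemma \ref{l: det}(iii). If a prime $\ell$ divides $g(f+jh)/g_0$, then $\ell\mid I$. This cannot happen for two values of $j$ incongruent modulo $\ell$, since $\ell g_0$ would then divide $g(h)$ and $g(f)$. So $j$ has to avoid at most one residue class for each prime factor of $I$. The claim follows from the Chinese remainder theorem and Proposition \ref{p: Jac}.

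List the coordinate forms which are not zero on $\Lambda$ as $h_1,h_2,\ldots,h_{M-1}$, with $h_1$ and $h_2$ independent on $\Lambda$. The numbers $g(h_i)$ have no common factor, because $\Lambda$ is saturated. The sum of the $|h_i|_\Lambda^2$ is the rank of $\Lambda$, so one of these forms, which we also call $h_M$, has $|h_M|_\Lambda\ge1/s$.

Put $f_1=h_1$ and $f_i=f_{i-1}+jh_i$ for $2\le i\le M$, where $j$ satisfies \eqref{e: gcd}. At each step there are two such values of $j$ in $[0,3J]$ which differ by at least $J$, and they give two forms independent on $\Lambda$. For $i<M$ choose one which is independent of $h_{i+1}$, so that the process can continue. For $i=M$ choose one with $|f_M|_\Lambda\ge1$, which is possible as $J\ge2s$. Throughout $|f_i|\le4sJ$, and at the end $g(f_M)=1$.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem \ref{t: F}]
Let $r$ be large and $y=\frac16\log r$. Let $K$ be a power of $2$ with $y^{12}\le K<2y^{12}$, and let $k=Kt$. Then $k\le K\varphi\le e^{2y}=r^{1/3}$. Put
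$$N=\left\lfloor\left(1-\frac{C_2}{\log y}\right)\frac r{K\varphi}\right\rfloor,$$
where $C_2$ is a large constant.

\medskip\noindent\emph{Step 1: the chain.} Choose $a_1,\ldots,a_K$ modulo $m$ independently and uniformly at random. For a fixed $x\in\U_m$, compare the number of the sets $\zeta^{a_i}Y$ containing $x$ with the number of the sets $\zeta^{a_i}Z$ containing $x$. The difference is a sum of $K$ independent variables of mean $0$ and absolute value at most $1$, so its expected absolute value is at most $\sqrt K$. Hence we may fix the $a_i$ so that the absolute values of these $m$ differences have sum at most $m\sqrt K$.

A \emph{layer} consists of the $K$ blocks with the parameters $a_1,\ldots,a_K$. Take $N$ layers, and number the blocks of layer $j$ by $jK,\ldots,jK+K-1$, where $0\le j<N$. Connect the $k$ outputs of each layer bijectively with the $k$ inputs of the next. By the choice of the $a_i$, all but at most $m\sqrt K$ of these connections can be made between equal labels, and for them we use a single \emph{direct} wire. For the others we use converters.

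The chain maps an input $u\in\Q^k$ to $Bu$, where $B$ is an integer matrix with $|\det B|=|\det T|^{KN}$ and entries of absolute value at most $(ky^m)^N$.

\medskip\noindent\emph{Step 2: closing the chain.} The lattice $\Lambda=\{(u,Bu):u\in\Z^k\}$ is saturated in $\Z^{2k}$. Its determinant is that of the matrix $\mathrm{Id}+B^{\mathsf T}B$, so
$$\det\Lambda\ge(\det B)^2,\qquad A:=2k+\log\det\Lambda\le r^{O(1)}.$$
Apply Lemma \ref{l: cut} $k-1$ times. As long as the logarithm of the determinant is at most $A^2$, one application increases it by $O(\log A)$, so it never exceeds $A^2$. We obtain $k-1$ forms, with coefficients of $O(y)$ binary digits, whose common kernel in $\Lambda$ is a saturated lattice $\Z v$ with $|v|\ge|\det B|$.

Complete the network as follows. Take $k$ free values $u$ and pass a copy of each to an input of the first layer through a converter. Convert the outputs of the last layer to the label $1$. Then evaluate the $k-1$ forms at $(u,Bu)$ and force the results to be $0$. A flow is determined by $u$, and the only condition on $u$ is $(u,Bu)\in\Q v$. So the flows form a line, and every nonzero integral flow has a value of size at least $|v|/\sqrt{2k}$.

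\medskip\noindent\emph{Step 3: counting the terms.} Number the remaining gates consecutively from $NK$. There are $r^{O(1)}$ gates, so every wire has length $O(y)$. A converter therefore contributes $O(y^5)$ to the bound in Lemma \ref{l: network}, and all of Step 2 contributes $O(k^2y^5)$. A direct wire into layer $j$ has length $\log_2K+1+\nu_2(j)$, where $\nu_2(j)$ is the exponent of $2$ in $j$. The mean of the fourth power of this number over $1\le j<N$ is $O(\log^4y)$. Thus Lemma \ref{l: network} gives a primitive relation with at most
$$NK\varphi+O\left(NKt\log^4y+Nm\sqrt Ky^5+k^2y^5\right)\le NK\varphi+O(r/\log y)$$
terms. The implied constant does not depend on $C_2$, so for a suitable $C_2$ the rank $r'$ of this relation is less than $r$. By Lemma \ref{l: block}, the logarithm of its height is at least
$$KN\log|\det T|-\log\sqrt{2k}\ge\tfrac12r\log\log r-O(r\log\log\log r).$$

\medskip\noindent\emph{Step 4: the exact rank.} The upper bound in Theorem \ref{t: F} forces $r'\ge r/2$. Split the relation into two nonempty sums, $\alpha+\beta=0$, where $\beta$ has $r-r'$ terms. Let $\omega$ be a primitive cube root of unity. Then
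$$\alpha-\omega\beta-\omega^2\beta=0$$
is a relation of the same height between $r+1$ distinct roots. The original roots have order coprime to $3$. So any relation $\alpha'-\omega\beta'-\omega^2\beta''=0$ on the new set has $\alpha'+\beta'=\alpha'+\beta''=0$, and both of these are the same multiple of the original relation. Hence the new relation is primitive of rank $r$.
\end{proof}

\section{Minimal vanishing sums}

\begin{proof}[Proof of Theorem \ref{t: min}]
A primitive relation with $r\ge3$ terms does not contain two opposite roots. Moving the signs of the coefficients into the roots, we get a vanishing sum with $r$ distinct roots and the same height. The multiplicities in any vanishing subsum form an integer multiple of the vector $(|\lambda_i|)$, so the sum is minimal. Thus $F^+(r)\ge F(r-1)$.

Conversely, take a minimal sum with $r$ distinct roots. The nonnegative relations between these roots form a polyhedral cone, whose extreme rays are spanned by primitive relations. By Carath\'eodory's theorem, our sum is a nonnegative combination of at most $r$ of them. No coefficient of this combination exceeds $1$, since otherwise the corresponding relation would be a proper vanishing subsum. Therefore $F^+(r)\le r\max_{j<r}F(j)$, and both bounds follow from Theorem \ref{t: F}.
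\end{proof}

\end{document}
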